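\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathsf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}
\title{Smith groups in the adjacency algebras of polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the elementary divisors of all integer matrices $\alpha A+\beta I+\gamma J$, where $A$ is the adjacency matrix of a polar graph. We determine them at every prime other than the characteristic $p$. We determine them at $p$ for symplectic spaces, and for hyperbolic, elliptic and Hermitian spaces of dimension at most $2p+4$ over $\F_q$. For odd $p$, our formula for quadrics fails in the next even dimension.
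\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be a finite connected graph with adjacency matrix $A$. Its \emph{Smith group} $S(\Gamma)$ is the abelian group presented by $A$, and its \emph{critical group} $K(\Gamma)$ is the torsion subgroup of the group presented by the Laplacian. Pantangi and Sin \cite{PS} found both groups for the six families of polar graphs. Their two matrices belong to the family $\alpha A+\beta I+\gamma J$, with $J$ the all-one matrix. So do the Seidel matrix, the signless Laplacian, the adjacency and Laplacian matrices of the complement, and the incidence matrix $A+I$ of points and tangent hyperplanes. In this paper we treat the whole family.

The main difficulty lies at the characteristic $p$. This prime contributes one cyclic factor to $S(\Gamma)$ and nothing to $K(\Gamma)$, whereas the Smith group of the complement is a $p$-group. For symplectic spaces that group is known from the work of Chandler, Sin and Xiang \cite{CSX} on points and hyperplanes. For the Klein quadric it was found by Brouwer, Ducey and Sin \cite{BDS}, by passing to lines of $\mathrm{PG}(3,q)$; see also \cite{DS}. For general quadrics and Hermitian varieties, the closest earlier result that we know is the $p$-rank, due to Arslan and Sin \cite{AS}.

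The results are stated in \S\ref{main}. In \S\ref{snf} we split $A$ and $J$ simultaneously over $\Z$ into one explicit $4\times4$ block and blocks of size at most two. This reduces the problem to one sequence of integers, the gluing numbers. In \S\ref{cross} we find their prime-to-$p$ parts from the characters of a unipotent subgroup, in the manner of James \cite{Jam}. This recovers the twelve tables of \cite{PS} as two formulas, without using the submodule lattices of \cite{LST,ST}. The $p$-parts for symplectic spaces are obtained from \cite{CSX} in \S\ref{symp}.

The main work is in \S\ref{orth}. For $q=p^t$ we attach integers $j_0,\dots,j_{t-1}$ to each simple module of a projective orthogonal similitude group. We put a $t$-parameter family of $p$-adic norms on the functions on the quadric, and show by convexity that each composition factor of the smaller eigenspace contributes an elementary divisor determined by $\sum j_k$. A character calculation then counts the composition factors with given invariants, without identifying them. The Hermitian case follows in \S\ref{herm} by taking fixed points.

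\section{Definitions and Notation}\label{nota}
Let $q=p^t$, and let $V$ be one of the non-degenerate spaces over $\F_{\tilde q}$ in Table~\ref{fam}. The vertices of the \emph{polar graph} $\Gamma(V)$ are the singular $1$-spaces, called points, and distinct points are adjacent when they are orthogonal. As in \cite{PS}, we take $m\ge3$ for $\Gamma_{o\pm}$ and $m\ge2$ otherwise. The Witt index is $z$.

\begin{table}[ht]
\begin{tabular}{|c|l|c|c|c|c|c|}
\hline
$\Gamma(V)$ & form, $\dim V$ & $\tilde q$ & $z$ & $h$ & $n$ & $x$\\ \hline
$\Gamma_s(q,m)$ & symplectic, $2m$ & $q$ & $m$ & $1$ & & $g$\\
$\Gamma_o(q,m)$ & parabolic, $2m+1$ & $q$ & $m$ & $1$ & & $(q^{2m}-q^2)/(q^2-1)$\\
$\Gamma_{o-}(q,m)$ & elliptic, $2m$ & $q$ & $m-1$ & $2$ & $m$ & $g$\\
$\Gamma_{o+}(q,m)$ & hyperbolic, $2m$ & $q$ & $m$ & $0$ & $m$ & $f-1$\\
$\Gamma_{ue}(q,m)$ & Hermitian, $2m$ & $q^2$ & $m$ & $1/2$ & $2m$ & $f-1-(q^{2m}-1)/(q+1)$\\
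$\Gamma_{uo}(q,m)$ & Hermitian, $2m+1$ & $q^2$ & $m$ & $3/2$ & $2m+1$ & $g$\\ \hline
\end{tabular}
\caption{The six families.}\label{fam}
\end{table}

Put $[i]=(\tilde q^i-1)/(\tilde q-1)$ and
\begin{gather*}
r=\tilde q^{z-1}-1,\qquad s=-\tilde q^{z-2+h}-1,\qquad \mu=-s[z-1],\qquad k=\tilde q\mu,\\
v=[z](\tilde q^{z-1+h}+1),\qquad f=\frac{-s\,\tilde q^h[z]}{\tilde q^{h-1}+1},\qquad g=v-1-f.
\end{gather*}
The graph has $v$ vertices, the eigenvalues of $A$ are $k,r,s$ with multiplicities $1,f,g$, and $(A-rI)(A-sI)=\mu J$ \cite[\S2]{PS}. We have $r-s=p^\delta c$, where $p^\delta=\min(\tilde q^{z-1},\tilde q^{z-2+h})$, and $c=2$ if $h=1$ and $c=q+1$ otherwise.

Let $M$ be the lattice with the points as orthonormal basis, let $\one$ be the sum of the points, and let $M^0=\one^\perp$. The \emph{gluing numbers} $d_1\mid\dots\mid d_f$ are the nonzero invariant factors of $A-sI$ on $M^0$.

For the families in which $n$ is defined, let $\mathcal L$ be the space of Laurent polynomials of degree at most $n-1$ that are invariant under $X\mapsto X^{-1}$. It has the basis
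\[
1,\qquad X+X^{-1},\qquad \phi_j=(X^j-X^{-j})(X-X^{-1})\quad(1\le j\le n-2).
\]
Let $Y$ be an indeterminate. Let $D$ be the operator that fixes the first two basis vectors and multiplies $\phi_j$ by $Y^j$. For $\zeta\in\mathbb C^\times$ define an operator $\Psi_\zeta$ on $\mathcal L$ as follows: the coefficient of $X^\sigma$ in $\Psi_\zeta\phi$ is the coefficient of $X^{p\sigma}$ in
\[
\phi(X)\Bigl(\sum_{i,j=0}^{p-1}\zeta^{i-j}X^{i+j-p+1}\Bigr)^n.
\]
For $\eta=\pm1$ put $(S_\eta\phi)(X)=\eta^n\phi(\eta X)$.

\section{Main Results}\label{main}
\begin{theorem}\label{blocks}
Let $\alpha,\beta,\gamma\in\Z$. Put $r'=\alpha r+\beta$, $s'=\alpha s+\beta$ and $b=\min(f-1,g)$. Then $\alpha A+\beta I+\gamma J$ has the same Smith normal form as
\[
(\alpha A_0+\beta I+\gamma J_0)\oplus\bigoplus_{i=2}^{b}\begin{pmatrix}r'&\alpha d_i\\0&s'\end{pmatrix}\oplus r'I_{f-1-b}\oplus s'I_{g-b},
\]
where
\[
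A_0=\begin{pmatrix}r&0&0&0\\1&s&0&0\\0&0&r&0\\0&\mu&[z-1]&k\end{pmatrix},\qquad
J_0=\begin{pmatrix}0&0&0&0\\0&0&0&0\\0&0&0&0\\1&k-r&[z]&v\end{pmatrix}.
\]
Moreover $d_1=1$, and $d_i=r-s$ for $i>b$.
\end{theorem}

\begin{theorem}\label{ell}
Let $\ell\ne p$ be a prime, and let $x$ be as in Table~\ref{fam}. Then $v_\ell(d_i)=0$ for $i\le x$, and $v_\ell(d_i)=v_\ell(c)$ for $i>x$.
\end{theorem}

\begin{theorem}\label{p}
For $0\le i<\delta$, let $e_i$ be the number of gluing numbers with $p$-adic valuation $i$.
\begin{enumerate}
\item[(a)] If $V$ is hyperbolic or elliptic and $p\ge n-2$, then $e_i$ is the coefficient of $Y^{\delta-i}$ in $\tr\bigl((D\Psi_1)^t\bigr)$.
\item[(b)] If $V$ is Hermitian and $p\ge n-2$, then $e_i$ is the coefficient of $Y^{\delta-i}$ in
\[
\frac1N\sum_{\zeta^N=1}\tr\bigl(S_{\zeta^{q+1}}\,D\Psi_{\zeta^{p^{t-1}}}\cdots D\Psi_{\zeta^p}\,D\Psi_\zeta\bigr),\qquad N=(q+1)\gcd(2,q-1).
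\]
\item[(c)] If $V$ is symplectic, or parabolic with $q$ even, then $e_i$ is the coefficient of $Y^i$ in $\tr(P^t)$. Here $P_{jl}$, for $1\le j,l\le2m-1$, is $Y^{l-1}$ times the coefficient of $X^{pl-j}$ in $(1+X+\dots+X^{p-1})^{2m}$.
\end{enumerate}
In each case the remaining members of $d_1,\dots,d_b$ have valuation $\delta$.
\end{theorem}

The first two formulas below are the main theorems of \cite{PS}. In the Hermitian cases, our values of $g$ and $x$ correct misprints in the arXiv version of that paper.

\begin{corollary}\label{cor}
Let $\Gamma$ be a polar graph and $\overline\Gamma$ its complement. Put $a=k-r$, $u=k-s$ and $e=\sum_{i<\delta}e_i$. Then
\begin{align*}
S(\Gamma)&\cong\Z/[z-1]\oplus\Z/\tilde qrs\oplus(\Z/rs)^{x}\oplus(\Z/r)^{f-1-x}\oplus(\Z/s)^{g-x},\\
K(\Gamma)&\cong\Z/[z-1]\oplus\Z/as\oplus(\Z/au)^{x-1}\oplus(\Z/a)^{f-1-x}\oplus(\Z/u)^{g-x},\\
S(\overline\Gamma)&\cong\Z/\tilde q^{2z-2+h}\oplus(\Z/\tilde q^{z-1})^{f-e}\oplus(\Z/\tilde q^{z-2+h})^{g-e}\\
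&\qquad\oplus\bigoplus_{i<\delta}\bigl(\Z/p^i\oplus\Z/p^{-i}\tilde q^{2z-3+h}\bigr)^{e_i}.
\end{align*}
Deleting the first summand of $S(\overline\Gamma)$ gives the Sylow $p$-subgroup of $K(\overline\Gamma)$.
\end{corollary}

\begin{example}
Let $n=3$. The operator $\Psi_1$ preserves the span of $\phi_1$ and $X-2+X^{-1}$, and in this basis its matrix is
\[
\frac p6\begin{pmatrix}4p^2+2&p^2-1\\8p^2-8&2p^2+4\end{pmatrix}.
\]
So for both $\Gamma_{o+}(q,3)$ and $\Gamma_{o-}(q,3)$, the number $e_i$ is the coefficient of $Y^{t-i}$ in $\alpha_1^t+\alpha_2^t$, where $\alpha_1+\alpha_2=\frac p3\bigl((2p^2+1)Y+p^2+2\bigr)$ and $\alpha_1\alpha_2=p^4Y$. For $q=9$ this gives $e_0=361$ and $e_1=256$, as found for the Klein quadric in \cite{BDS}.
\end{example}

\begin{remark}
The bound in Theorem~\ref{p}(a) cannot be relaxed for any odd $p$. For $n=p+3$ the formula would give $e_0=(\dim H^0((p-1)\omega_1))^t$, in type $D_n$. By \cite{AS} the true value is $(\dim L((p-1)\omega_1))^t$. This is smaller, because $H^0((p-1)\omega_1)$ is reducible when an even multiple of $p$ lies in $[p+2n-3,\,2p+2n-5]$ \cite[Theorem 1.2]{AS}, and $4p$ does.

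We do not determine the $e_i$ when $p<n-2$, or when $V$ is parabolic and $q$ is odd. Theorems \ref{blocks} and \ref{ell} and Corollary \ref{cor} hold in those cases too.
\end{remark}

\section{Smith normal form}\label{snf}
\begin{proof}[Proof of Theorem \ref{blocks}]
Choose disjoint maximal totally singular subspaces $W,W'$ and a point $y$ of $W$. Let $w,w'\in M$ be the sums of the points of $W,W'$. Counting neighbours gives $Aw=rw+[z-1]\one$, and likewise for $w'$. Hence $M^{00}=\{\one,w'\}^\perp$ is $A$-stable. The vector
\[
\xi_0=\one+(\tilde q-1)w-\tilde q(A-s)y
\]
satisfies $A\xi_0=r\xi_0$ and $\langle\xi_0,w'\rangle=[z]-\tilde q[z-1]=1$. So $M=\Z y\oplus\Z\xi_0\oplus M^{00}$.

Put $\xi=w-[z]y\in M^{00}$. Then $(A-r)\xi=[z-1]\one-[z](A-r)y$. Outside $W$, the vector $\xi$ vanishes, while $(A-r)\xi$ takes the coprime values $[z-1]$ and $-\tilde q^{z-1}$. So there is a linear map $\varphi\colon M\to\Z$ with $\varphi(\xi)=0$ and $\varphi(A\xi)=1$. Since $(A-r)(A-s)=0$ on $M^0$, the lattice $M'=M^{00}\cap\ker\varphi\cap\ker\varphi A$ is $A$-stable, and
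\[
M=\langle y,\xi_0,\xi,A\xi\rangle\oplus M'.
\]
The first summand is pure of rank $4$ and lies in $\langle y,(A-r)y,w,\one\rangle$, so these two lattices are equal. In the latter basis $A$ and $J$ act by $A_0$ and $J_0$.

On $M'$ we have $J=0$. Extend a basis of the $r$-eigenlattice of $M'$ to a basis of $M'$. Then $A$ is block triangular, with diagonal blocks $rI_{f-2}$ and $sI_{g-1}$. Putting the off-diagonal block in Smith form splits $A$ into $b-1$ blocks $\left(\begin{smallmatrix}r&d\\0&s\end{smallmatrix}\right)$ and scalar blocks. The Smith form of $\left(\begin{smallmatrix}r'&\alpha d\\0&s'\end{smallmatrix}\right)$ is unchanged when $d$ is replaced by $\gcd(d,r-s)$. Finally $M^0=\langle\xi,A\xi\rangle\oplus M'\oplus\Z\xi_0$. So the gluing numbers are $1$, these greatest common divisors, and copies of $r-s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, given Theorem \ref{ell}]
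In the cokernel of $A_0$, eliminate the second generator. The remaining relations are equivalent to $[z-1](\one+(\tilde q-1)w)$, $rs(w-y)$ and $\tilde qrsw$. For $kI-A_0$ they are equivalent to $[z-1](\one-(\tilde q^{z-1+h}+1)w)$ and $as(w-[z]y)$. For both matrices $\gcd(r',s')$ divides $r-s$ and is prime to $p$. So the $i$th block of size two contributes $\Z/r's'$ if $i\le x$, and $\Z/r'\oplus\Z/s'$ otherwise.

The eigenvalues of $B=J-I-A$ are $\tilde q^{2z-2+h}$, $-\tilde q^{z-1}$ and $\tilde q^{z-2+h}$. The nonzero Laplacian eigenvalues of $\overline\Gamma$ have the same $p$-adic valuations as the last two. As $p\nmid v$, we have $M=\Z_p\one\oplus M^0$ after tensoring with $\Z_p$. The blocks of $M^0$ now give the remaining assertions.
\end{proof}

\section{When $\ell\ne p$}\label{cross}
We prove Theorem \ref{ell}. We may assume that $\ell\mid c$. Adjoin the $p^2$th roots of unity to $\Z_\ell$, and work over the resulting unramified ring $R$. A \emph{full block} is an $A$-stable lattice of rank two on which $(A-r)(A-s)=0$ and $A$ is not scalar modulo $\ell$. Such a lattice is free over $R[X]/(X-r)(X-s)$. It suffices to show that $M^0$ is a direct sum of $x$ full blocks and $A$-stable lattices of rank one. We use induction on $z$, writing $x_z$ for the number of full blocks. For $z=1$ we have $A=0$ and $x_1=0$.

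Write $V=\langle\infty,o\rangle\perp V'$, with $\infty,o$ a hyperbolic pair. Let $O$ be the set of points not orthogonal to $\infty$. The unipotent radical $U$ of the stabilizer of $\infty$ acts regularly on $O$. Let $(y,a)\in U$ be the element taking $o$ to $o+y+a\infty$. The elements $(0,a)$ form a central subgroup $Z$ with $U/Z\cong V'$. It is trivial for quadrics and has order $q$ otherwise. As $|U|$ is invertible in $R$, the lattice $M^0$ splits into the following parts.

\emph{Fixed vectors.} The $U$-orbits are $\{\infty\}$, $O$, and the lines $l$ through $\infty$ with $\infty$ removed. On the combinations of these lines with coefficient sum zero, $A$ acts as $\tilde qA'+\tilde q-1$, where $A'$ belongs to $\Gamma(V')$. The quotient by this sublattice has rank two. It is a full block, since the coefficient of $O$ is $0$ in $l-\tilde q\infty$ and $1$ in $A(l-\tilde q\infty)$. So it splits off, and we obtain $x_{z-1}+1$ full blocks.

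\emph{Nontrivial characters of $U/Z$.} Each occurs once on $O$. Each line $l$ affords $\tilde q-1$ of them, and different lines afford different ones. Every point of $O$ has exactly one neighbour on $l$, so the components of rank two are full blocks.

\emph{Nontrivial characters of $Z$.} Each component is a block of $RU$, isomorphic to the ring of $d\times d$ matrices, where $d=|V'|^{1/2}$. On it, $A+I$ is multiplication by the sum of the $(y,0)$ over all singular vectors $y\in V'$. We claim that on $R^d$ this sum is a unit multiple of $\Sigma-1$, where $\Sigma$ is the sum of the elements of a cyclic group $C$ of order $c$. We also claim that $R^d$ is the sum of $\lfloor d/c\rfloor$ copies of $RC$ and a lattice on which $\Sigma$ is scalar.

In the symplectic case the sum is $d$ times the involution $\varphi(y)\mapsto\varphi(-y)$ of the Schr\"odinger model, which proves both claims. In the Hermitian case take first $\dim V'=1$. For $\theta+\theta^q=1$ put
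\[
\gamma_{1-1/\theta}=-q^{-1}\sum_{y\in\F_{q^2}}(y,-\theta y^{q+1}),\qquad\text{and put }\gamma_1=1.
\]
Completing the square gives $\gamma_\zeta\gamma_{\zeta'}=\gamma_{\zeta\zeta'}$ for $(q+1)$th roots of unity $\zeta,\zeta'$. This is the Weil representation \cite{Ger}. The $\gamma_\zeta$ sum to zero, and by Fourier inversion those with $\zeta\ne1$ are independent modulo $\ell$. Hence $R^q\cong RC/(\Sigma)$. For $\dim V'=i$ take the $i$th tensor power. Summing over $\theta$ gives $\Sigma-1=q(-q)^{-i}(A+I)$. By the periodic free resolution for $C$, the tensor power is a free module plus $R$ for even $i$, and a free module plus $RC/(\Sigma)$ for odd $i$. This proves the claims.

On $RC$ the matrix of $\Sigma$ is the all-one matrix, which splits into one full block and lattices of rank one. Altogether
\[
x_z-x_{z-1}=1+(\tilde q^{z-1}-1)(\tilde q^{z-2+h}+1)+(|Z|-1)\,d\lfloor d/c\rfloor .
\]
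The last column of Table~\ref{fam} satisfies this recurrence and vanishes for $z=1$. \qed

\section{$p$-elementary divisors when $\Gamma(V)=\Gamma_s(q,m)$}\label{symp}
We prove Theorem \ref{p}(c). Recall that $\Gamma_o(q,m)\cong\Gamma_s(q,m)$ for even $q$. For $i<\delta$, the number $e_i$ is the multiplicity of $p^i$ as an elementary divisor of $A+I$ on $M^0$. Here $A+I$ is the point-hyperplane incidence matrix of $\mathrm{PG}(2m-1,q)$. By \cite{CSX}, its $p$-elementary divisors on $M^0$ have generating function $\tr(P^t)$.

The last sentence of Theorem \ref{p} follows from $d_i\mid p^\delta c$ unless $p=c=2$. In that case let $\iota$ be $q^{-m}$ times the symplectic Fourier transform on $V$, which is an involution. Consider the lattice of functions from $V$ to $\Z_2[\zeta_{q-1}]$. We claim that it has a basis that $\iota$ permutes up to scalars, fixing every vector that it does not move to another line.

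By taking tensor powers we may assume $m=1$. The components for nontrivial characters of $\F_q^\times$ are exchanged in pairs, as $q-1$ is odd, and there we use Smith bases. For the trivial character we use the characteristic functions of $0$, of $V$, and of $q$ of the $1$-spaces. This proves the claim.

It follows that the nonzero fractional elementary divisors of $\iota-1$ have valuation at most $0$. The lattice $M^0$ is a direct summand with an $\iota$-stable rational complement, and on it $A-rI=q^{m-1}(\iota-1)$. The nonzero invariant factors of $A-rI$ on $M^0$ are $d_1,\dots,d_g$, so these have valuation at most $\delta$. \qed

\section{$p$-elementary divisors when $\Gamma(V)=\Gamma_{o\pm}(q,n)$}\label{orth}
In this section $3\le n\le p+2$. The space $V$ has quadratic form $Q$, polar form $(\ ,\ )$ and sign $\epsilon=\pm1$. Of the parameters in \S\ref{nota} we keep only $p,t,q,n$ and $\delta=t(n-2)$, and we reuse the other letters.

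Let $\cO$ be the valuation ring of $\overline{\mathbb Q}_p$, with $|p|=1/p$, and let $\kk$ be its residue field. Each calculation takes place in a finite extension of $\mathbb Q_p$. Put $\Lambda=\cO\otimes M^0$, a unimodular lattice. Let $E$ and $E'$ be the eigenspaces of $B=J-I-A$ for the eigenvalues $-\epsilon q^{n-1}$ and $\epsilon q^{n-2}$. The projection of $E\oplus E'$ onto $E$ is
\[
\Pi=(1-\epsilon q^{2-n}B)/(q+1).
\]
By \S\ref{snf}, for $j>0$ the number $e_{\delta-j}$ is the multiplicity of $p^{-j}$ as an elementary divisor of $\Pi$ on $\Lambda$.

\subsection{Truncated polynomial algebras}
Let $G=\mathrm{Spin}(V\otimes\kk)$. Write its weights in the usual coordinates, and put $\omega=(1,0,\dots,0)$ and $\omega_\pm=(\frac12,\dots,\frac12,\pm\frac12)$. Congruences between weights are modulo the root lattice. Let $L(\lambda)$ be the simple module of highest weight $\lambda$, let $\Delta=L(\omega_+)\oplus L(\omega_-)$, and let a superscript $(k)$ denote the $k$th Frobenius twist.

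For a power $r$ of $p$, a dominant weight is \emph{$r$-restricted} if its pairing with every simple coroot is less than $r$. We use two standard results \cite{Jan}. Steinberg's tensor product theorem says that $L(\lambda+p\nu)=L(\lambda)\otimes L(\nu)^{(1)}$ for $p$-restricted $\lambda$. The linkage principle says that if $L(\lambda)$ occurs in the Weyl character $\chi(\lambda')$, then $\lambda+\varrho$ is Weyl conjugate to $\lambda'+\varrho$ modulo $p$ times the root lattice. Here $\varrho$ is half the sum of the positive roots.

A dominant weight $\lambda$ with $\lambda_1<r$ has the form $\lambda^0+r\nu$, with $\lambda^0$ $r$-restricted and $\nu\in\{0,\omega_\pm\}$. We have $\nu\ne0$ exactly when $\lambda_{n-1}+|\lambda_n|\ge r$.

Let $R_r$ be the ring of polynomials on $V\otimes\kk$ modulo the $r$th powers of the linear forms. Let $R_r[w]$ be its component of degree $n(r-1)+w$, and let $a_r(w)$ be the class of that component in the Grothendieck ring of $G$. Put
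\[
c_r(b)=a_r(b-1)-a_r(b+1),\qquad N(b)=\ker\bigl(Q\colon R_p[b-1]\to R_p[b+1]\bigr).
\]
All these characters are invariant under the full orthogonal group, hence self-dual. Multiplication pairs $R_r[w]$ perfectly with $R_r[-w]$. So $a_r(w)=a_r(-w)$ and $c_p(b)=[N(b)]-[N(-b)]$.

The next two lemmas reflect the occurrence of spinor bundles in Frobenius push-forwards on quadrics \cite{Lan,Ach}. The argument with Jordan blocks is familiar from \cite{HM}.

\begin{lemma}\label{tate}
The homology of the periodic complex $\cdots\to R_r\xrightarrow{Q}R_r\xrightarrow{Q^{r-1}}R_r\to\cdots$ has no $r$-restricted composition factor. In particular, $\sum_{l\in\Z}c_r(b+2rl)$ has no $r$-restricted constituent.
\end{lemma}
\begin{proof}
Write $r=p^k$ and $Q=\sum x_iy_i$. The weight space $\lambda$ of $R_r$ is the tensor product of the Jordan blocks of sizes $r-|\lambda_i|$ for the Hopf algebra $\kk[Q]/(Q^r)$. In this weight, each homology group has dimension equal to the number of non-free Jordan blocks. This number is zero if some $\lambda_i=0$. It is unchanged if a positive $\lambda_i$ is replaced by $\lambda_i-r$, since that replaces one tensor factor by its syzygy.

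So the character of each homology group is the character of $\Delta^{(k)}$ times a Weyl-invariant character whose weights have all coordinates less than $r/2$ in absolute value. The latter is an integer combination of $r$-restricted simple characters, and Steinberg's theorem gives the first assertion. The sum in the second assertion is an Euler characteristic of the complex.
\end{proof}

\begin{lemma}\label{carry}
\textup{(a)} If $R_p[w]$ has a composition factor that is not $p$-restricted, then $|w|\le p-2$.

\textup{(b)} If $\Delta\otimes R_p[w]$ has such a factor, then $|w|\le2p-3$.

\textup{(c)} For $0\le k\le l$, let $\nu_k\in\{0,\omega_\pm\}$, and let $\sigma_k$ be an integer with $|\sigma_k|\le n-1$. Suppose that for each $k<l$ the module $L(\nu_k)\otimes R_p[p\sigma_{k+1}-\sigma_k]$ has a composition factor $L(\mu_k+p\nu_{k+1})$ with $\mu_k$ $p$-restricted. Suppose also that either $\nu_0=0$, or $\sigma_l=\sigma_0$ and $\nu_l\ne0$. Then $|\sigma_k|\le1$ whenever $\nu_k\ne0$.
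\end{lemma}
\begin{proof}
In (a) and (b) we may assume $w\le0$. Let $L(\lambda)$ be the factor, so that $\lambda_{n-1}+|\lambda_n|\ge p$. If $p=2$, this forces $\lambda_{n-1}=p-1$ in (a) and $\lambda_{n-1}=p-\frac12$ in (b).

For odd $p$, restrict to the subgroup $\mathrm{SL}_2\times\mathrm{SL}_2$ belonging to the last two coordinates. The character of the polynomial ring is a sum of products $\chi(i)\otimes\chi(i)$, and tensoring with $\Delta$ changes one of the two highest weights by $1$. Apply linkage to the factor $L(\lambda_{n-1}+\lambda_n)\otimes L(\lambda_{n-1}-\lambda_n)$. One of $2\lambda_n$ and $2\lambda_{n-1}+2$ must be congruent modulo $p$ to $0$ in (a), and to $\pm1$ in (b). Hence $\lambda_{n-1}=p-1$ in (a), and $\lambda_{n-1}\in\{p-\frac12,p-\frac32\}$ in (b).

In (a) the degree $n(p-1)+w$ is at least $\sum|\lambda_i|\ge(n-2)(p-1)+p$, as required. In (b) it is at least $\sum(|\lambda_i|-\frac12)$. This gives $|w|\le p-1$ if $\lambda_{n-1}=p-\frac12$.

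Suppose that $\lambda_{n-1}=p-\frac32$, so that $p\ge3$ and $|\lambda_n|\ge\frac32$. Group the coordinates into consecutive pairs, starting from the end, and restrict to the corresponding product of groups $\mathrm{Spin}_4$. Then $\Delta\otimes R_p$ is an outer tensor product. Each pair $(\lambda_i,\lambda_{i+1})$ is the highest weight of a composition factor in some degree $d\ge\lambda_i+|\lambda_{i+1}|-1$.

This inequality is strict if $\lambda_i=p-\frac32$. Otherwise $d\ge p-1$, and the pair lies on an extremal root string of at most $p$ weights, all of multiplicity one, whose top has first coordinate $p-\frac12$. The whole string belongs to the composition factor with that top, a contradiction.

So the degree of the last pair is at least $p$, that of every other pair is at least $2p-3$, and that of an unpaired coordinate is at least $p-2$. Therefore $|w|\le p-2+\lceil(n-2)/2\rceil\le2p-3$.

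For (c), let $\nu_{k+1}\ne0$. If $\nu_k=0$, then $p|\sigma_{k+1}|\le(p-2)+(n-1)<2p$. If $\nu_k\ne0$, then $p|\sigma_{k+1}|\le2p-3+|\sigma_k|$. Induction from an index with $\nu_k=0$, read cyclically in the second case, gives the result. If there is no such index, then $(p-1)\max|\sigma_k|\le2p-3$.
\end{proof}

\subsection{Simple modules}
Let $F$ be the Frobenius map of $G$ defined by $V$. Let $\theta$ be the map on weights that multiplies the last coordinate by $\epsilon$. Put
\[
H=\{g\in G: g^{-1}F(g)\in Z(G)\}.
\]
A weight $\kappa$ defines a character $\chi_\kappa(g)=\kappa(g^{-1}F(g))$ of $H$, and on $H$ we have $L(\theta\nu)^{(t)}\cong L(\nu)\otimes\chi_\nu$. Put $\eta=\chi_\omega$. If $g\in H$ and $c^{q-1}=\eta(g)$, then $cg$ acts on $V$ as a similitude. So $\overline H=H/Z(G)$ acts on $\Gamma(V)$. We use $H$ in place of $G^F$ because its simple modules record a parity that is needed when $p$ is small.

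By Steinberg's restriction theorem, the $L(\mu)$ with $\mu$ $q$-restricted are the distinct simple $G^F$-modules. By Lang's theorem $H/G^F\cong Z(G)$. So the simple $H$-modules are the twists of the $L(\mu)$ by the characters of $H/G^F$, without repetition. Write $\mu=\sum_{k<t}p^k\mu_k$ with each $\mu_k$ $p$-restricted. A simple $\overline H$-module $L$ then determines $\mu$ and classes $\kappa_0,\dots,\kappa_t$ modulo the root lattice by the conditions
\begin{equation}\label{kappa}
L=L(\mu)\otimes\chi_{-\kappa_0},\qquad \mu_k\equiv p\kappa_{k+1}-\kappa_k,\qquad\kappa_t\equiv\theta\kappa_0.
\end{equation}
Indeed, for odd $p$ the first two conditions determine the $\kappa_k$, and the third says that $Z(G)$ acts trivially. For $p=2$ the centre is trivial and the congruences have a unique solution. We say that $L$ \emph{carries at $k$} if $\kappa_k\notin\Z^n$.

When $0\in I\subseteq\{0,\dots,t-1\}$ and $k\in I$, we write $k'$ for the next element of $I\cup\{t\}$, and we put $r_k=p^{k'-k}$.

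\begin{lemma}\label{decode}
Let $\sigma_k\in\Z$ for $k\in I$, and put $\sigma_t=\sigma_0$. Let $P_k$ be a $G$-module whose weights $\lambda$ satisfy $|\lambda_i|\le r_k-1$ and $\lambda\equiv(r_k(n+\sigma_{k'})-n-\sigma_k)\omega$. Let $L$ be an $H$-composition factor of $\eta^{n+\sigma_0}\otimes\bigotimes_{k\in I}P_k^{(k)}$. Then there are $\nu_k\in\{0,\omega_\pm\}$, with $\nu_t=\theta\nu_0$, such that $\kappa_k\equiv(n+\sigma_k)\omega-\nu_k$ and
\[
L\Bigl(\sum_{k\le i<k'}p^{i-k}\mu_i+r_k\nu_{k'}\Bigr)\quad\text{occurs in}\quad L(\nu_k)\otimes P_k.
\]
If each $P_k$ is simple and $r_k$-restricted, then all $\nu_k$ are zero.
\end{lemma}
\begin{proof}
The module $L$ comes from a $G$-composition factor $L(\lambda^0+q\nu_t)$ of $P=\bigotimes P_k^{(k)}$. On $H$ this factor is $L(\lambda^0)\otimes L(\nu_0)\otimes\chi_{\nu_0}$, where $\nu_0=\theta\nu_t$. If $\nu_0\ne0$, the weights of $L(\lambda^0)\otimes L(\nu_0)$ have coordinates at most $(q-1)/2$. So in either case all its $G$-composition factors are $q$-restricted, and $L(\mu)$ is one of them.

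Thus $L(\mu+q\nu_t)$ occurs in $L(\nu_0)\otimes P$. Applying Steinberg's theorem to one tensor factor at a time produces the other $\nu_k$. The classes $(n+\sigma_k)\omega-\nu_k$ satisfy \eqref{kappa}, so they are the $\kappa_k$. In the last case of the lemma, $P$ is itself simple and $q$-restricted.
\end{proof}

Let $0\le j\le n-2$. We say that $L$ has \emph{index $j$ at $k$} if, for some $\sigma\in\Z$ and $\nu\in\{0,\omega_\pm\}$,
\[
\kappa_{k+1}\equiv(n+\sigma)\omega-\nu,\qquad\text{and }L(\mu_k+p\nu)\text{ occurs in }N(p\sigma+j)\text{ or }N(p\sigma-j).
\]
Then $\kappa_k\equiv(n+1+j)\omega$. So $L$ does not carry at $k$, and $L$ determines the parity of $j$.

\begin{lemma}\label{unique}
A simple module has at most one index at $k$.
\end{lemma}
\begin{proof}
The dual of $N(b)$ is a quotient of the space of forms of degree $d=n(p-1)+1-b$ modulo $Q$, whose character is $\chi(d\omega)$. For odd $p$, linkage gives
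\[
(\mu_k+\varrho,\mu_k+\varrho)\equiv j^2+\sum_{i=0}^{n-2}i^2\pmod p.
\]
Together with its parity, this determines $\pm j$ modulo $2p$. It therefore determines $j$, as $0\le j\le p$.

For $p=2$ we need only separate $j=0$ from $j=2$ when $n=4$. The nonzero $N(b)$ with $b$ even are $N(0)\cong N(4)\cong L(\omega)$ and $N(2)$. The last has dimension $48$ and highest weight $(1,1,1,0)$, so it is simple \cite{Lub}. Hence $\nu=0$, the weight $\mu_k$ determines $2\sigma\pm j$ modulo $4$, and $\kappa_{k+1}$ determines $\sigma$ modulo $2$.
\end{proof}

Let $j_k=j_k(L)$ be the index of $L$ at $k$, or $0$ if there is none. Put $j(L)=\sum_kj_k$. Twisting $L$ by Frobenius shifts the data \eqref{kappa} cyclically, applying $\theta$ to the term that wraps around. So it shifts the $j_k$ cyclically. The $N(b)$ have self-dual characters, so $j_k(L^*)=j_k(L)$.

From now on the index $k$ of $\sigma_k$ is read modulo $t$. For $\sigma\in\Z^t$ put
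\[
N_\sigma=\eta^{n+\sigma_0}\otimes\bigotimes_{k<t}N(p\sigma_{k+1}-\sigma_k+1)^{(k)}.
\]

\begin{lemma}\label{types}
Suppose that $N_\sigma\ne0$. Either $\sigma$ is constant with value $2-n$ or $n$, and $\dim N_\sigma=1$, or $3-n\le\sigma_k\le n-1$ for all $k$. In the second case every composition factor of $N_\sigma$ satisfies
\[
\sigma_k\in\{\sigma_k^-,\,1+j_k\},\qquad\text{where }\sigma^-_k=\min(0,1-j_k).
\]
\end{lemma}
\begin{proof}
By Lemmas \ref{tate} and \ref{carry}(a),
\begin{equation}\label{free}
N(w+1)=Q^{p-1}R_p[w-2p+2]\qquad\text{for }|w|\ge p-1.
\end{equation}
So $(2-n)(p-1)\le p\sigma_{k+1}-\sigma_k\le n(p-1)$. The first assertion follows by considering the least and the greatest $\sigma_{k+1}$.

Apply Lemma \ref{decode} with $I=\{0,\dots,t-1\}$. If $\nu_k=0$, then $L$ has index $|\sigma_k-1|$ at $k$, as required. If $\nu_k\ne0$, then $j_k=0$, and $|\sigma_k|\le1$ by Lemma \ref{carry}(c). It remains to exclude $\sigma_k=-1$. In that case put $w=-p-\sigma_{k-1}$, which is negative. The module $L(\nu_{k-1})\otimes N(w+1)$ has a factor that is not $p$-restricted.

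If $\nu_{k-1}\ne0$, then $w\le1-p$, and \eqref{free} contradicts Lemma \ref{carry}(b). If $\nu_{k-1}=0$, then $w\ge2-p$. The invariant operator $\partial=-\sum\partial_{x_i}\partial_{y_i}$ satisfies $[Q,\partial]=w$ on $R_p[w]$, for every $w$. So $Q^i\partial^i$ acts on $N(w+1)$ as $i!\,w(w-1)\cdots(w-i+1)$, which is nonzero for $i=p+w$. Thus $N(w+1)$ embeds in $R_p[-w-2p]$, contrary to Lemma \ref{carry}(a).
\end{proof}

\subsection{Norms}
The types below are those of Hamada, as used in \cite{BS}. Their use with Teichm\"uller lifts and Stickelberger's theorem follows \cite{CSX}.

Let $T$ be the Teichm\"uller lift and let $x_1,\dots,x_{2n}$ be coordinates on $V$. Put $T_{ik}=T(x_i)^{p^k}$ for $k\in\Z/t$. A monomial $\prod T_{ik}^{a_{ik}}$ has \emph{type} $s\in\mathbb Q^t$, where $ps_{k+1}-s_k=\sum_ia_{ik}$. The relation $T_{i,k-1}^p=T_{ik}$ lowers $s_k$ by one. The monomials with all $a_{ik}<p$ form a basis of $\cO^V$.

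For a function $f\colon V\to\overline{\mathbb Q}_p$ with coefficients $f_a$ in this basis, and for $\tau\in[0,1]^t$, put
\[
\|f\|_\tau=\max_a|f_a|\,p^{\tau\cdot s(a)},\qquad h_f(\tau)=\log_p\|f\|_\tau-n|\tau|,\qquad|\tau|=\sum_k\tau_k.
\]
The norm is submultiplicative, and $\|\ \|_0$ is the supremum norm. The function $h_f$ is convex and piecewise linear. Its gradient at a generic point is $\sigma=(s_k-n)_k$, where $s$ is the type of the dominant terms.

For rational $\tau$, scale each $T_{ik}$ to norm one by compatible fractional powers of $p$. Suppose that $\tau$ has support $I\ni0$. The unit ball then reduces, modulo the maximal ideal of $\cO$, to the algebra $\bigotimes_{k\in I}R_{r_k}^{(k)}$. The $k$th factor is generated by the scaled $T_{ik}$.

\begin{lemma}\label{teich}
Let $P$ be a form of degree $d$ on $V$, and suppose that $d\tau_k<1$ for all $k$. Then $\|T(P)^{p^k}\|_\tau\le\|T_{1k}\|_\tau^d$. After the corresponding scaling, $T(P)^{p^k}$ reduces to $P^{(k)}(T_{1k},\dots,T_{2n,k})$, where $P^{(k)}$ has the coefficients of $P$ raised to the power $p^k$.
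\end{lemma}
\begin{proof}
Write $P$ as a sum of terms $y_i$, and put $y_{ik}=T(y_i)^{p^k}$. Then
\[
T(P)^{p^k}=\lim_{l\to\infty}\Bigl(\sum_iy_{i,k-l}\Bigr)^{p^l}.
\]
Expand the power, and use the base $p$ digits of the exponents to write each term as a multiple of a monomial in the $y_{ij}$. Suppose that adding the exponents produces $\gamma$ carries. By Kummer's theorem the multinomial coefficient has absolute value $p^{-\gamma}$. The monomial has type $d(s(T_{1k})+u)$, where $u\ge0$ records the carries and has sum $\gamma$. So the term has norm at most $\|T_{1k}\|_\tau^d\,p^{\gamma(d\max\tau_j-1)}$. The terms with $\gamma=0$ sum to $\sum_iy_{ik}$.
\end{proof}

Taking $d=1$, we see that for $\tau\in[0,1)^t$ the group $\mathrm{GL}(V)$ preserves the norm and acts naturally on the reduction. Let $\cF$ be the space of $\F_q^\times$-invariant functions on $V$. It is spanned by the monomials of integral type, so its reduction is the $H$-module
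\begin{equation}\label{red}
\bigoplus_{\sigma\in\Z^I}\eta^{n+\sigma_0}\otimes\bigotimes_{k\in I}R_{r_k}[r_k\sigma_{k'}-\sigma_k]^{(k)}.
\end{equation}
Let $\cF_C\subset\cF$ consist of the functions supported on the cone $C=\{Q=0\}$. They are killed by $T(Q)$, and $1_C=1-T(Q)^{q-1}$. Lemma \ref{teich} with $d=2$ gives two facts for $\tau\in[0,\frac12)^t$ with support $I$:
\begin{equation}\label{sandwich}
\begin{gathered}
\text{the reduction of $\cF_C$ lies in }\textstyle\bigotimes_{k\in I}(\ker Q)^{(k)};\\
\text{multiplication by $p^{2|\tau|}1_C$ reduces to }\textstyle-\bigotimes_{k\in I}(Q^{r_k-1})^{(k)}.
\end{gathered}
\end{equation}

Fix a nontrivial additive character $\psi$ of $\F_q$. Put $\hat f(y)=\sum_xf(x)\psi((x,y))$ and $\langle f,g\rangle=\sum_xf(x)g(x)$.

\begin{lemma}\label{fourier}
We have $\log_p|\langle f,g\rangle|\le h_f(\tau)+h_g(\tau)$. For $\tau\in(0,1)^t$ we have $h_{q^{-n}\hat f}(\tau)=h_f(1-\tau)$.
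\end{lemma}
\begin{proof}
For $0\le a\le q-1$, the sum of $T^a$ over $\F_q$ is $q$ if $a=0$, is $q-1$ if $a=q-1$, and is zero otherwise. So $|\sum_xf(x)|\le p^{-2n|\tau|}\|f\|_\tau$. Applying this to $fg$ gives the first assertion.

For the second we may use the standard dot product, by invariance under $\mathrm{GL}(V)$. In one variable the transforms of $1$ and $T^{q-1}$ are $q-qT^{q-1}$ and $q-1-qT^{q-1}$. For $0<a<q-1$, the transform of $T^a$ is $T^{q-1-a}$ times a Gauss sum. By Stickelberger's theorem this sum has valuation $t-\sum_ks_k(a)$. These formulas give $h_{q^{-n}\hat f}(\tau)\le h_f(1-\tau)$, and transforming twice gives equality.
\end{proof}

\subsection{The eigenlattice}
Identify $E\oplus E'$ with the space of $f\in\cF_C$ such that $f(0)=0$ and $\sum_xf(x)=0$. This multiplies the inner product by the unit $q-1$. Summing over each point gives $1_C\hat f=-qBf$. Hence
\[
\Pi=\frac{1+\Theta}{q+1},\qquad\text{where }\Theta f=\epsilon q^{1-n}1_C\hat f.
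\]
For $f\in E$ we get $1_C\hat f=\epsilon q^nf$. Parseval's identity, applied to rational $f$, then shows that $\hat f=\epsilon q^nf$.

\begin{proposition}\label{exponent}
Let $\e\in\cO\overline H$ be a primitive idempotent belonging to the simple module $L$. Then $\Pi(\e\Lambda)=p^{-j(L)}(\e\Lambda\cap E)$.
\end{proposition}
\begin{proof}
The adjoint $\e^*$ belongs to $L^*$, which has the same $j_k$. So each estimate for $\e$ also holds for $\e^*$. We write $\frac12$ for the centre of the cube.

\emph{Step 1.} Let $0\ne f\in\e(E\oplus E')$, and let $\sigma$ be the gradient of $h_f$ at a generic rational point $\tau\in(0,\frac12)^t$. We claim that
\begin{equation}\label{grad}
\sigma_k\in\{\sigma^-_k,\,1+j_k\}\quad\text{for all }k.
\end{equation}
By \eqref{sandwich}, the leading term of $f$ is a nonzero element of $\e N_\sigma$. So it suffices to exclude the two constant cases of Lemma \ref{types}.

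If all $\sigma_k=n$, the leading term is a multiple of $\prod T(x_i)^{q-1}$. The first estimate in the proof of Lemma \ref{fourier} then gives $\sum_xf(x)\ne0$, which is false. If all $\sigma_k=2-n$, the leading term is a multiple of that of $1_C$. So some $g=f+c1_C$ satisfies $\|g\|_\tau<|c|p^{2|\tau|}$. But by Lemma \ref{types} all gradients of $h_g$ on $(0,\frac12)^t$ have entries at least $2-n$. Hence $\|g\|_\tau\ge p^{2|\tau|}|g(0)|=|c|p^{2|\tau|}$, a contradiction.

\emph{Step 2.} By \eqref{grad}, $h_f(\frac12)\le h_f(0)+\frac12(t+j(L))$. For $f\in\e\Lambda$ and $g\in\e^*\Lambda$, Lemma \ref{fourier} gives
\[
\log_p|\langle\Theta f,g\rangle|\le-t+h_f(\tfrac12)+h_g(\tfrac12)\le j(L).
\]
As $\Lambda$ is unimodular, $\Pi(\e\Lambda)\subseteq p^{-j(L)}(\e\Lambda\cap E)$.

\emph{Step 3.} Let $0\ne f\in\e E$. We claim that
\begin{equation}\label{linear}
h_f(\tau)=h_f(0)+\sigma^-\cdot\tau\qquad\text{on }[0,\tfrac12]^t.
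\end{equation}
Let $\Sigma$ be the set of gradients of the linear functions that attain the maximum defining $h_f(\frac12)$. The least value of $\sigma_k$ on $\Sigma$ is attained by the gradient at some generic point of $(0,\frac12)^t$ near the centre. So it is at least $\sigma_k^-$. By Lemma \ref{fourier}, $h_f(\tau)=h_f(1-\tau)$. Hence $\sigma_k\le-\sigma_k^-<1+j_k$ on $\Sigma$.

By \eqref{grad}, the function $h_f(\tau)-\sigma^-\cdot\tau$ on $[0,\frac12]^t$ is therefore constant near the corner $\frac12$. It is convex, so that constant is its minimum. It is nondecreasing in each variable by \eqref{grad}, so that constant is also its maximum. This proves \eqref{linear}.

\emph{Step 4.} The reverse inclusion is trivial if $j(L)=0$. Otherwise let $I=\{k:j_k>0\}$. After a Galois conjugation we may assume that $0\in I$. Take a rational $\tau\in[0,\frac12)^t$ with support $I$.

The module $L$ carries at no element of $I$. By Lemmas \ref{tate} and \ref{decode}, it does not occur in the quotient of $\bigotimes(\ker Q)^{(k)}$ by $\bigotimes(\im Q^{r_k-1})^{(k)}$, taken within \eqref{red}. By \eqref{sandwich} and Nakayama's lemma, $p^{2|\tau|}1_C$ maps the unit ball of $\e\cF$ onto the unit ball of $\e\cF_C$.

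So each $f\in\e\Lambda\cap E$ equals $1_Cf_1$ for some $f_1$ with $h_{f_1}(\tau)\le h_f(\tau)-2|\tau|$. For $g\in\e^*\Lambda\cap E$, Lemma \ref{fourier} and \eqref{linear} give
\[
\log_p|\langle f,g\rangle|=\log_p|\langle f_1,g\rangle|\le2\sigma^-\cdot\tau-2|\tau|=-2\sum_{k\in I}j_k\tau_k.
\]
Let $\tau_k\to\frac12$ for $k\in I$. We find that $p^{-j(L)}f$ lies in the dual of $\Lambda\cap E$, which is $\Pi\Lambda$.
\end{proof}

\subsection{Multiplicities}
It remains to count the composition factors of $E$ according to $j(L)$. Brackets now denote classes of reductions in the Grothendieck ring of $\kk H$. The following lemma is a form of the character formula for the Weil representation \cite{Ger}. We give a direct proof, which covers similitudes and even $q$.

\begin{lemma}\label{char}
$[E']+1=\sum_{\sigma\ge1}\eta^{n+\sigma}\bigl(a_q(q\sigma-\sigma)-a_q(q\sigma+\sigma)\bigr)$.
\end{lemma}
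\begin{proof}
Let $g_0\in H$ be $p$-regular, and let $g=cg_0$ be a corresponding similitude, with multiplier $u=c^2$. On $\cF_C$ the operator $\Theta$ is $q$ on $E$ and $-1$ on $E'$. It has both of these eigenvalues on the span of $1_C$ and $1_{\{0\}}$. So the Brauer character of the left side at $g_0$ is $(q\tr g-\tr g\Theta)/(q+1)$, where
\begin{align*}
\tr g&=\frac1{q-1}\sum_{y\in\F_q^\times}\#\{x\in C:gx=yx\},\\
\tr g\Theta&=\frac{\epsilon q^{-n}}{q-1}\sum_{y\in\F_q^\times}\sum_{a\in\F_q}\sum_{x\in V}\psi(yQ_a(x)),\qquad Q_a(x)=(x,gx)-aQ(x).
\end{align*}
Over $\kk$ we may write $Q=\sum x_iy_i$ with $g$ diagonal, having eigenvalues $\gamma_i$ and $u/\gamma_i$. Then $Q_a=\sum(\gamma_i+u/\gamma_i-a)x_iy_i$. Its radical is $V_a=\ker(g+ug^{-1}-a)$, of dimension $2d_a$, say. Let $\epsilon_a$ be the sign of $Q$ on $V_a$, and put $\xi_a=\epsilon_aq^{d_a}$.

On $V_a^\perp\otimes\kk$ the forms $Q$ and $Q_a$ have a common maximal totally singular subspace. The sign of either form is given by the parity of the codimension in which this subspace meets its Frobenius image. So the two signs agree, and $\tr g\Theta=\sum_a\xi_a$.

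If $y^2-ay+u$ has two roots in $\F_q$, then $\xi_a=q^{d_a}$, and each root contributes $\xi_a$ singular vectors to $\tr g$. If it is irreducible, then $\xi_a=(-q)^{d_a}$. A double root contributes $(\xi_a^2+(q-1)\xi_a)/q$ singular vectors. So the character value is
\[
\frac1{q-1}\sum_{a\text{ split}}q^{d_a}-\frac1{q+1}\sum_{a\text{ irreducible}}(-q)^{d_a}+\frac1{q^2-1}\sum_{a\text{ double}}q^{2d_a}.
\]

Lift all eigenvalues to characteristic zero, and put $P(y)=\prod_i(y-\gamma_i-u/\gamma_i)$. The eigenvalues of $g$ are permuted by the $q$th power map, so
\[
\frac{P(y^q+uy^{-q})}{P(y+uy^{-1})}=\eta(g_0)^n\sum_wa_q(w)(g_0)\,(y/c)^w.
\]
By l'H\^opital's rule, the left side takes the values $q^{d_a}$, $(-q)^{d_a}$ and $q^{2d_a}$ at the lifted roots of $y^2-ay+u$ in the three cases. So the character value is half the difference between its averages over $y^{q-1}=1$ and over $y^{q+1}=u$. These conditions say that $(y/c)^{q-1}=\eta(g_0)$ and $(y/c)^{q+1}=\eta(g_0)$ respectively. The lemma follows.
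\end{proof}

For Laurent polynomials over the Grothendieck ring of $G$, define
\[
\Phi_rX^\sigma=\sum_{\sigma'}a_r(r\sigma'-\sigma)X^{\sigma'},\qquad
\pi_j\Bigl(\sum_\sigma y_\sigma X^\sigma\Bigr)=\sum_{l\ge0}y_{j+1+2l}.
\]
The operator $\Phi_r$ preserves $\mathcal L$, and $\Phi_{p^kr}=\Phi_r^{(k)}\Phi_{p^k}$. On $\mathcal L$, the functional $\pi_j$ gives the coefficient of $\phi_j$ in the basis of \S\ref{nota}. We have
\begin{equation}\label{phi}
\Phi_r\phi_i=\sum_\sigma\bigl(c_r(r\sigma-i)-c_r(r\sigma+i)\bigr)X^\sigma.
\end{equation}

Put $C_r(i,j)=\pi_j\Phi_r\phi_i$ for $1\le i,j\le n-2$. All its constituents are $r$-restricted. Indeed, for $r=p^l$ it is a combination of products $\prod_{k<l}a_p(p\sigma_{k+1}-\sigma_k)^{(k)}$ with $|\sigma_k|\le n-1$ and $\sigma_l\ge2$. Steinberg's theorem and Lemma \ref{carry}(c), with $\nu_0=0$, show that $\nu_l=0$ for every constituent.

\begin{proposition}\label{count}
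Let $0\in I$, let $1\le i_k\le n-2$ for $k\in I$, and put $i_t=i_0$. The sum of the composition factors of $E$ with $j_k=i_k$ for all $k\in I$ is
\[
C_I=\eta^{n+1+i_0}\prod_{k\in I}C_{r_k}(i_k,i_{k'})^{(k)}.
\]
\end{proposition}
\begin{proof}
We first show that every constituent $L$ of $C_I$ has $j_k=i_k$ for $k\in I$. By the last assertion of Lemma \ref{decode}, $L$ carries at no $k\in I$. Use $\Phi_{r_k}=\Phi_{r_k/p}^{(1)}\Phi_p$ and \eqref{phi} to split off the first digit of the $k$th factor. That digit is a combination of the classes $[N(\pm p\sigma\pm i_k)]$. Lemma \ref{decode}, with $k+1$ adjoined to $I$ if $k+1<t$, shows that $L$ has index $i_k$ at $k$.

Next let $I=\{0\}$. We work modulo the simple modules that carry at $0$, and write $\sim$ for the resulting equality. Put
\[
U_j=\sum_{l\ge0}c_q(q(j+1+2l)-j),\qquad U_j'=\sum_{l\ge0}c_q(q(j+1+2l)+j).
\]
By \eqref{sandwich}, the reduction of $\cF_C$ lies between $\im Q^{q-1}$ and $\ker Q$ in \eqref{red}. Lemmas \ref{tate} and \ref{decode} give $[\cF_C]\sim\sum_{j\in\Z}\eta^{n+1+j}U_j$. As $c_q$ is odd, they also give $U_{-j}\sim U_j$. Telescoping in Lemma \ref{char} gives
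\[
[E']+1=\eta^{n+1}U_0+\sum_{j\ge1}\eta^{n+1+j}(U_j+U_j').
\]
Subtracting, we get $[E]+1\sim\sum_{j\ge1}\eta^{n+1+j}(U_j-U'_j)$. The term $j=n-1$ is $1$, and the later terms vanish. So $[E]\sim\sum_{j=1}^{n-2}\eta^{n+1+j}C_q(j,j)$. With the first paragraph, this settles the case $I=\{0\}$.

For the inductive step, adjoin an element $l$ to $I$, where $k<l<k'$. With $r=p^{l-k}$, write
\[
\Phi_r\phi_{i_k}=\sum_{j=1}^{n-2}C_r(i_k,j)\phi_j+y_0+y_1(X+X^{-1}).
\]
Evaluate at $X=\pm1$. By \eqref{phi} and Lemma \ref{tate}, $y_0$ and $y_1$ have no $r$-restricted constituent. Substituting into $C_I$ gives $C_I=\sum_{i_l}C_{I\cup\{l\}}+C'$, where $C'$ collects the terms in $y_0$ and $y_1$.

By Lemma \ref{decode}, each constituent of $C'$ carries at $k$ or at $l$. It cannot carry at $k$, since no constituent of the other terms of the equation does. So it has $j_l=0$. Hence $C_{I\cup\{l\}}$ is exactly the part of $C_I$ with $j_l=i_l$.
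\end{proof}

\begin{proof}[Proof of Theorem \ref{p}(a)]
Let $S_\eta X^\sigma=\eta^{n+\sigma}X^\sigma$, and put
\[
\mathbf F(Y)=\tr\bigl(S_\eta\,D\Phi_p^{(t-1)}\cdots D\Phi_p^{(1)}\,D\Phi_p\bigr)\quad\text{on }\mathcal L.
\]
Expand each $D$ as $1+\sum_j(Y^j-1)\phi_j\pi_j$. The terms other than $\mathbf F(1)$ are indexed by a nonempty set $I\subseteq\Z/t$ and integers $(i_k)_{k\in I}$. If $0\in I$, the term is $C_I\prod_{k\in I}(Y^{i_k}-1)$, and Proposition \ref{count} identifies it.

The remaining terms are Frobenius twists of these, since $S_\eta\Phi_p^{(t)}=\Phi_pS_\eta$ on $H$. Twisting fixes $[E]$ and shifts the $j_k$, so the same identification holds for them. Summing,
\begin{equation}\label{equiv}
\mathbf F(Y)-\mathbf F(1)=\sum_L[E:L]\,(Y^{j(L)}-1)\,[L].
\end{equation}

Write $1\in\cO\overline H$ as a sum of orthogonal primitive idempotents. Exactly $\dim L$ of them belong to $L$, and each of those has $\dim\e E=[E:L]$. By Proposition \ref{exponent}, for $j>0$ the number $e_{\delta-j}$ is the dimension of the coefficient of $Y^j$ in $\mathbf F(Y)$. Taking dimensions turns $S_\eta$ into the identity and each $\Phi_p^{(k)}$ into $\Psi_1$.
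\end{proof}

\section{$p$-elementary divisors when $\Gamma(V)=\Gamma_{ue}(q,m)$ or $\Gamma_{uo}(q,m)$}\label{herm}
We prove Theorem \ref{p}(b). Regard the Hermitian space $V$ as a $2n$-dimensional space over $\F_q$, with $Q(x)$ the Hermitian norm of $x$. The polar form of $Q$ is the trace of the Hermitian form. Each Hermitian point consists of $q+1$ points of the quadric, and these form an orbit of the group $\Omega=\F_{q^2}^\times/\F_q^\times$. So the Hermitian lattice $\cO\otimes M^0$ is $\Lambda^\Omega$, in the notation of \S\ref{orth}.

If two Hermitian points are orthogonal, so are all the quadric points in them. Otherwise, each quadric point of the first is non-orthogonal to exactly $q$ quadric points of the second. So on $\Lambda^\Omega$ the matrix $B$ of the quadric is $q$ times the Hermitian one, and the two have the same eigenprojection $\Pi$. Thus, with $\delta=t(n-3)$ and $j>0$, the number $e_{\delta-j}$ is the multiplicity of $p^{-j}$ as an elementary divisor of $\Pi$ on $\Lambda^\Omega$.

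Over $\kk$, a scalar $\gamma\in\F_{q^2}^\times$ acts by $\gamma$ and $\gamma^q$ on complementary totally singular subspaces. Hence $\Omega$ is a subgroup of $\overline H$, of order prime to $p$. Decompose its averaging idempotent into orthogonal primitive idempotents. Exactly $\dim L^\Omega$ of them belong to $L$. By Proposition \ref{exponent} and \eqref{equiv}, $e_{\delta-j}$ is the coefficient of $Y^j$ in the average over $\Omega$ of the Brauer character of $\mathbf F(Y)$.

The elements of $\Omega$ are represented, equally often, by elements $g_\zeta\in H$ with $\zeta^N=1$. Here $g_\zeta$ has eigenvalues $\zeta$ and $\zeta^{-1}$ on $V$, each $n$ times, and $\eta(g_\zeta)=\zeta^{q+1}$. Evaluation at $g_\zeta$ turns $S_\eta$ into $S_{\zeta^{q+1}}$ and $\Phi_p^{(k)}$ into $\Psi_{\zeta^{p^k}}$. This gives the stated formula. \qed

\end{document}
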